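\documentclass[12pt]{amsart}
\usepackage{amscd}
\usepackage{amssymb}
\usepackage{amsmath, amsthm}
\usepackage{times}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title{On non-tautological elliptic Gromov-Witten classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

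\begin{abstract}
We show that the Gromov-Witten classes of a fixed non-compact K\"ahler manifold need not be tautological in cohomology, even when the moduli spaces that define them are projective. Every cusp form for $SL_2(\bZ)$ occurs as such a class in genus one, and these classes together with the tautological ones generate the cohomology of $\Mbar_{1,n}$. The targets are open subsets of smooth projective varieties that contain all curves of the given degree. They come from finite quotients of products of projective spaces, for which we prove that genus one stable maps of fractional degree are unobstructed. The conjecture of Levine and Pandharipande for compact targets is not decided here.
\end{abstract}

\maketitle

\section{introduction}
All spaces are complex, and cohomology has complex coefficients. For a smooth projective variety $X$ and $\beta\in H_2(X,\bQ)$, the {\em Gromov-Witten classes} of $X$ are
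\begin{equation}\label{gw_class}
\Omega^X_{g,n,\beta}(\gamma_1,...,\gamma_n):=st_*\left(\prod_{i=1}^n ev_i^*\gamma_i\cap[\Mbar_{g,n}(X,\beta)]^{vir}\right)\in H^*(\Mbar_{g,n}),
\end{equation}
where $st$ is the stabilization map. For a Deligne-Mumford stack $\X$ we use the same formula with the stack $\Mbar_{g,n}(\X,\beta)'$ of twisted stable maps whose markings are non-stacky; see \cite{AGV}.

Levine and Pandharipande \cite{lp} conjectured that the classes (\ref{gw_class}) of a smooth projective variety are always tautological; see also \cite{abpz}, \cite{mr}. In genus $1$ the tautological ring is the even cohomology \cite{pe}, and the odd cohomology comes from modular forms. A cusp form $f$ of weight $n+1$ for $SL_2(\bZ)$ defines a holomorphic form
$$\omega_f=f(\tau)\,d\tau\wedge dz_2\wedge...\wedge dz_n$$
on $\Mbar_{1,n}$, and $H^{n,0}(\Mbar_{1,n})$ consists of these forms; see \cite{fp}, Section 2. So the basic question in genus $1$ is whether Gromov-Witten theory can produce a cusp form.

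Formula (\ref{gw_class}) involves only the part of $X$ that the curves reach. Suppose that $U\subset X$ is open in the analytic topology and contains the image of every stable map of class $\beta$. Then $\Mbar_{g,n}(U,\beta)=\Mbar_{g,n}(X,\beta)$, and (\ref{gw_class}) defines classes $\Omega^U_{g,n,\beta}(\gamma_1,...,\gamma_n)$ for all $\gamma_i\in H^*(U)$. This is the usual setting for the Gromov-Witten theory of a non-compact target; see \cite{liu}, Section 1.4, and \cite{leep}.

We prove that in this setting every cusp form occurs.

\begin{theorem}\label{main}
For every $n\geq 1$ there are a smooth projective variety $X$, classes $\beta\in H_2(X,\bQ)$ and $H_1,...,H_n\in H^2(X)$, and an open subset $U\subset X$ with the following properties.
\begin{enumerate}
\item
Every stable map to $X$ of class $\beta$, of any genus, has its image in $U$.
\item
For every cusp form $f$ of weight $n+1$ there is a class $\gamma_f\in H^n(U)$ such that
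\begin{equation}\label{cusp_formula}
\Omega^U_{1,n,\beta}(\gamma_f\cup H_1,H_2,...,H_n)=[\omega_f].
\end{equation}
\item
The values of $\Omega^U_{1,n,\beta}$ and the tautological classes together generate the ring $H^*(\Mbar_{1,n})$.
\end{enumerate}
For every prime $N\geq n+3$, the same statements hold for an open suborbifold $\U$ of
\begin{equation}\label{the_orbifold}
\X=\left[(\bP^{N-1})^n/(\bZ/N)^2\right],\qquad \beta=\left(\tfrac1N,...,\tfrac1N\right).
\end{equation}
\end{theorem}

In (\ref{the_orbifold}) the group acts on each factor through the Heisenberg representation, and $H_j$ is the hyperplane class of the $j$-th factor. The variety $X$ is a resolution of the coarse space of $\X$. For $n=11$ and $N=17$, equation (\ref{cusp_formula}) exhibits the discriminant form $\Delta$ as a Gromov-Witten class.

Theorem \ref{main} does not disprove the conjecture of \cite{lp}, because the insertion $\gamma_f$ is defined only on $U$. It shows that the conjecture cannot follow from properness of the moduli spaces of class $\beta$ and the local structure of their virtual classes. A proof has to use the geometry of $X$ away from the curves being counted.

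Gromov-Witten classes are known to be tautological for targets with semisimple quantum cohomology \cite{te}, for curves \cite{ja}, for complete intersections in projective space \cite{abpz}, and for many varieties with normal crossings degenerations \cite{mr}. Non-tautological classes do appear when the target varies in a family, as in the bielliptic loci of \cite{gp}, and when cohomology is replaced by Chow groups \cite{pz}. The closest earlier result is due to Pandharipande and Zvonkine \cite{pz}. They constructed by hand a cohomological field theory with value $[\omega_\Delta]$, and asked whether the Gromov-Witten theory of a projective variety can take a non-tautological value. To our knowledge, Theorem \ref{main} gives the first fixed target with a proper moduli space of stable maps and a Gromov-Witten class outside tautological cohomology.

Our starting point is Tseng's analysis \cite{ts} of genus $1$ degree $0$ maps to a quotient $[Y/G]$. Such a map is described by a pair of commuting elements of $G$ together with a common fixed point, that is, by a point of the double inertia stack. Its obstruction space is $\bE^\vee$ tensored with the tangent space of the fixed locus, where $\bE$ is the Hodge bundle. Contracted elliptic components are also responsible for the obstructions to genus $1$ maps of positive degree to projective space \cite{vz}. We study commuting pairs that have {\em no} common fixed point. They exist when $G$ acts on projective space by a projective representation, and they are detected by a fractional degree.

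\begin{theorem}\label{smoothness}
Let $Y=\prod_{j=1}^r\bP(W_j)$, let $G$ be a finite group acting through homomorphisms $G\to PGL(W_j)$, and put $\X=[Y/G]$. Let $\beta=(d_1,...,d_r)\in\bQ^r$, and assume that no $d_j$ is an integer. Then for all $m\geq 0$ the stack $\Mbar_{1,m}(\X,\beta)'$ is smooth over the stack of twisted curves. In particular it is smooth of the expected dimension $m+\int_\beta c_1(T_\X)$, and its virtual class is its fundamental class.
\end{theorem}

Thus in these degrees genus $1$ behaves as genus $0$ does for a convex variety. The proof is given in Section \ref{section:fractional}. The vanishing it rests on also gives the smoothness of the space of unmarked genus $1$ stable quotients \cite{mop}.

In Section \ref{section:heisenberg} we specialize to (\ref{the_orbifold}). Let $\B$ be the stack of unmarked maps with smooth domain, let $\F\to\B$ be its universal curve, and let $\K$ be the stack of smooth genus $1$ curves with $n$ points that may coincide. We construct a diagram
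$$\begin{CD}
\F@>ev>>\X\\
@V{\pi}VV\\
\B@>q>>\K
\end{CD}$$
in which $q$ is proper of non-zero degree. The main point is that $ev$ is injective, and that every other curve of class $\beta$ is disjoint from its image. A compactly supported class on $\K$ therefore defines a class on a neighborhood of the union of all the curves, and we compute its Gromov-Witten class exactly. Heisenberg invariant elliptic curves go back to Bianchi and Klein, and the surface they sweep out in $\bP^{N-1}$ is a known model of the elliptic modular surface; see \cite{bh}, \cite{hu}, \cite{fi}. Modular curves appear as spaces of degree $0$ twisted stable maps in \cite{acv}, \cite{ni}.

Section \ref{section:cusp} completes the proof of Theorem \ref{main} for $\X$, and Section \ref{section:manifold} treats $X$. In Section \ref{section:symplectic} we show that the moduli spaces of $U$ stay compact under arbitrarily large changes of the almost complex structure near the curves.

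\section{Fractional degree case}\label{section:fractional}
In this section $Y$, $G$ and $\X$ are as in Theorem \ref{smoothness}.

\subsection{Moduli stacks}
Let $u:\C\to\X$ be a twisted stable map with coarse curve $C$. As in \cite{acv}, \cite{ts}, we describe it by the admissible $G$-cover $D=\C\times_\X Y\to C$ and the equivariant map
$$\phi=(\phi_1,...,\phi_r):D\to Y.$$
Then $\C=[D/G]$. Put $L_j=\phi_j^*\sO(1)$. The class of $u$ is given by $d_j=\deg L_j/|G|$.

Suppose that $C$ has genus $1$ and that the markings are non-stacky, so that $D\to C$ is branched only over nodes. The {\em core} $C_0\subset C$ is the smallest connected subcurve of arithmetic genus $1$. It is either smooth or a cycle of rational curves. The rest of $C$ consists of {\em tails}, which are trees of rational curves attached to $C_0$ at one point each. Let $D_0\subset D$ be the preimage of $C_0$.

\begin{lemma}\label{tails}
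The cover $D\to C$ is trivial over each tail. Hence the degrees of $u$ on a tail are non-negative integers. The dualizing sheaf of $D_0$ is trivial. If $C_0$ is singular, then every irreducible component of $D_0$ is rational.
\end{lemma}
\begin{proof}
An outermost component of a tail contains only one node. Since $\mathbb{A}^1$ is simply connected, the cover is unbranched over this component, and so the node is non-stacky. Working inwards, we see that the cover is unbranched over the whole tail, including its point of attachment. A tail is simply connected, so the cover is trivial there.

If $C_0$ is smooth, it follows that $D_0\to C_0$ is \'etale. If $C_0$ is a cycle, then $D_0\to C_0$ is \'etale away from the nodes of $C_0$, and has the form $(x,y)\mapsto(x^k,y^k)$ over a node. In both cases $\omega_{D_0}$ is the pull-back of $\omega_{C_0}\simeq\sO_{C_0}$. In the second case the normalization of each component of $D_0$ covers $\bP^1$ with at most two branch points, so it is rational.
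\end{proof}

\subsection{Obstruction theory}
We prove Theorem \ref{smoothness}. By Lemma \ref{tails}, the $j$-th degree of $u$ on the core is congruent to $d_j$ modulo $\bZ$. It is therefore non-zero. The group $G$ permutes the connected components of $D_0$ transitively, so $L_j$ has positive degree on each of them. It has non-negative degree on every irreducible component of $D$. Hence
$$H^1(D_0,L_j)\simeq H^0(D_0,L_j^{-1})^\vee=0.$$
The curve $D$ is obtained from $D_0$ by attaching rational trees $T$, each at one point $p$. Since $L_j$ has non-negative degrees, $H^1(T,L_j(-p))=0$. It follows that $H^1(D,L_j)=0$.

By the Euler sequence, $\phi^*T_Y$ is a quotient of a direct sum of copies of the $L_j$. Thus
$$H^1(\C,u^*T_\X)=H^1(D,\phi^*T_Y)^G=0.$$
This is the obstruction space relative to the stack of twisted curves \cite{AGV}. That stack is smooth of dimension $m$ by \cite{ol}, and $\chi(\C,u^*T_\X)=\int_\beta c_1(T_\X)$. The theorem follows. \qed

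\section{Heisenberg case}\label{section:heisenberg}
From now on we fix $n\geq1$ and a prime $N\geq n+3$. In particular $N\geq 5$.

\subsection{The group}
Let $V$ have a basis $(e_i)_{i\in\bZ/N}$, and let $\zeta$ be a primitive $N$-th root of unity. The operators $e_i\mapsto e_{i+1}$ and $e_i\mapsto\zeta^ie_i$ commute up to the scalar $\zeta$. They generate a subgroup
$$G\simeq(\bZ/N)^2\subset PGL(V),$$
and commutators of lifts define a non-degenerate alternating pairing $G\times G\to\mu_N$. Put $P=\bP(V)$, $Y=P^n$ and $\X=[Y/G]$, with the diagonal action.

Let $K\subset G$ have order $N$, and let $g\notin K$. A lift of $g$ permutes the eigenspaces of a lifted generator of $K$, multiplying the eigenvalues by a primitive $N$-th root of unity. So there are $N$ distinct eigenvalues. We call the resulting eigenbasis the {\em $K$-coordinates}. This gives the first two of the following facts.
\begin{itemize}
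\item[(G1)]
The $K$-invariant linear subspaces of $P$ are the $K$-coordinate subspaces. In particular $K$ has exactly $N$ fixed points.
\item[(G2)]
$G/K$ permutes the $K$-coordinates simply transitively. In particular no non-empty proper linear subspace of $P$ is $G$-invariant.
\item[(G3)]
$G$ is its own centralizer in $PGL(V)$.
\end{itemize}
For (G3), let $A$ centralize $G$. Commutators with a lift of $A$ define a character of $G$. By non-degeneracy this character becomes trivial after we multiply $A$ by an element of $G$. Then the eigenspaces of a lift of $A$ are $G$-invariant, so $A=1$ by (G2).

Let $\Lambda\subset P$ be the union, over all $K$, of the $K$-coordinate subspaces of codimension $2$. It is closed and $G$-invariant.

\subsection{Invariant curves}
\begin{lemma}\label{minimal_degree}
Let $D$ be a smooth connected projective curve with a $G$-action, and let $\phi:D\to P$ be equivariant. Then $\deg\phi^*\sO(1)\geq N$. Suppose that equality holds. Then $D$ has genus $1$, the group $G$ acts as the group of translations by $N$-torsion points, and $\phi$ is an embedding by a complete linear system. Every other equivariant map $D\to P$ of degree $N$ is $\phi\circ t$ for a translation $t$.
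\end{lemma}
\begin{proof}
By (G2) the image spans $P$, so $L=\phi^*\sO(1)$ has $h^0(L)\geq N$. By (G1) no non-trivial element of $G$ fixes the image pointwise, so $G$ acts faithfully on $D$. An abelian subgroup of $PGL_2$ of odd order is cyclic. Hence $D$ has genus $h\geq1$.

If $L$ is special, Clifford's theorem gives $\deg L\geq 2N-2>N$. Otherwise $\deg L=h^0(L)-1+h\geq N$. Equality forces $h=1$ and $h^0(L)=N$, and then $\phi$ is an embedding. The translations have index $2$, $4$ or $6$ in $Aut(D)$, which is prime to $N$. So $G$ acts by translations, and it is the whole $N$-torsion subgroup.

Let $\phi'$ be a second equivariant map of degree $N$. Any two line bundles of degree $N$ on $D$ differ by a translation. So $\phi'=A\circ\phi\circ t$ for a translation $t$ and some $A\in PGL(V)$. Both $\phi'$ and $\phi\circ t$ are equivariant, and their images are irreducible and span $P$. Hence $A$ centralizes $G$. By (G3) we have $A\in G$, and $A$ can be absorbed into $t$.
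\end{proof}

The image $E\subset P$ of an equivariant map of degree $N$ will be called a {\em Heisenberg curve}. Note that $G$ acts freely on $E$.

\begin{lemma}\label{disjointness}
Distinct Heisenberg curves are disjoint. Every Heisenberg curve is disjoint from $\Lambda$.
\end{lemma}
\begin{proof}
An elliptic normal curve of degree at least $4$ is cut out by quadrics \cite{hu}. So if $E\neq E'$, some quadric contains $E$ but not $E'$, and $E\cap E'$ has at most $2N$ points. It is a union of free $G$-orbits and $N^2>2N$, so it is empty.

Let $\Pi$ be a $K$-coordinate hyperplane. The set $\Pi\cap E$ is non-empty and $K$-invariant, and has at most $N$ points. It is therefore a single orbit $Kp$. By (G2) the $K$-coordinate hyperplanes are the $g\Pi$ with $g\in G/K$. They meet $E$ in the pairwise disjoint sets $gKp$. So no point of $E$ lies on two of them.
\end{proof}

For a Heisenberg curve $E$, the translations of $E$ act diagonally on $E^n\subset Y$. We call the orbits {\em diagonal curves}. Each is $G$-invariant and has degree $N$ in every factor. Put
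$$S^\circ=\bigcup_E E^n,\qquad S=S^\circ\cup\Lambda^n.$$
By Lemma \ref{disjointness}, $S^\circ$ is disjoint from $\Lambda^n$, and each point of $S^\circ$ lies on exactly one diagonal curve. Put $H=H_1+...+H_n$.

\begin{proposition}\label{trapping}
Let $\Gamma\subset Y$ be a reduced $G$-invariant curve, possibly disconnected, with $\int_\Gamma H\leq nN$. Then either $\Gamma\subset\Lambda^n$, or $\Gamma$ is a diagonal curve.
\end{proposition}
\begin{proof}
Let $\Gamma_0$ be an irreducible component, and let $K\subset G$ be the subgroup preserving it. The orbit of $\Gamma_0$ has $N^2/|K|$ members, so
$$1\leq\int_{\Gamma_0}H\leq \frac{n|K|}{N}.$$
Since $n<N$, the group $K$ is non-trivial.

Suppose that $|K|=N$. Each projection of $\Gamma_0$ to $P$ is a point or an irreducible curve of degree at most $n$. Its span is a $K$-invariant subspace of dimension at most $n\leq N-3$. By (G1) this span lies in $\Lambda$. Thus $\Gamma_0\subset\Lambda^n$.

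Suppose that $K=G$. We apply Lemma \ref{minimal_degree} to the $n$ maps from the normalization of $\Gamma_0$ to $P$. Each has degree at least $N$, and the degrees add up to at most $nN$. So each has degree $N$, and $\Gamma=\Gamma_0$. The $n$ maps differ by translations, so $\Gamma$ is a diagonal curve.
\end{proof}

\subsection{Moduli stacks}
Let $\beta=(\frac1N,...,\frac1N)$, and put $Z=S/G$ and $Z^\circ=S^\circ/G$. Consider a twisted stable map of class $\beta$, with any genus and any markings. The connected components of $D$ are permuted transitively by $G$, so none of them is contracted. Hence $\phi(D)$ is a $G$-invariant curve, and its $H$-degree is at most $nN$. Proposition \ref{trapping} shows:
\begin{equation}\label{image_in_Z}
\text{every twisted stable map to $\X$ of class $\beta$ has its image in $Z$.}
\end{equation}

Write $\M_m=\Mbar_{1,m}(\X,\beta)'$. It is proper, and by Theorem \ref{smoothness} it is smooth of dimension $m+n$. Let $\M_m^\circ\subset\M_m$ be the open substack where the core is smooth.

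\begin{lemma}\label{dichotomy}
A map in $\M_m$ contracts all tails. If it lies in $\M_m^\circ$, then $\phi$ identifies $D_0$ with a diagonal curve. Otherwise $\phi(D)\subset\Lambda^n$.
\end{lemma}
\begin{proof}
The degrees on a tail are integers between $0$ and $1/N$, so they vanish.

Suppose that the core is smooth. Then $D_0$ is a disjoint union of $1$, $N$ or $N^2$ smooth genus $1$ curves. On each of them $L_j$ has degree $N$, $1$ or $1/N$ respectively. A globally generated line bundle of positive degree on a genus $1$ curve has degree at least $2$. So $D_0$ is connected, and Lemma \ref{minimal_degree} applies to every $\phi_j$.

If the core is singular, then all components of $D$ are rational by Lemma \ref{tails}. So $\phi(D)$ is not a diagonal curve, and it lies in $\Lambda^n$ by Proposition \ref{trapping}.
\end{proof}

\begin{proposition}\label{homeomorphism}
The set $Z$ is Zariski closed in $Y/G$, and $Z^\circ$ is open in $Z$. We have $ev_i^{-1}(Z^\circ)=\M_m^\circ$ for all $i$. The map $ev_1:\M_1^\circ\to Z^\circ$ is a homeomorphism on coarse spaces.
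\end{proposition}
\begin{proof}
The equality $ev_i^{-1}(Z^\circ)=\M_m^\circ$ is Lemma \ref{dichotomy}. By stability a map in $\M_1^\circ$ has no tails. So a point of $\M_1^\circ$ is the same as a diagonal curve together with a $G$-orbit on it. Since the diagonal curves partition $S^\circ$, the map $ev_1:\M_1^\circ\to Z^\circ$ is bijective.

It follows that $Z=ev_1(\M_1)\cup\Lambda^n/G$, which is closed, and that $Z^\circ=Z\setminus(\Lambda^n/G)$ is open in $Z$. The map $\M_1^\circ\to Z^\circ$ is a base change of the proper map $\M_1\to Z$. A proper continuous bijection of locally compact Hausdorff spaces is a homeomorphism.
\end{proof}

\subsection{Computation}
Put $\B=\M_0^\circ$ and $\F=\M_1^\circ$. The forgetful map $\pi:\F\to\B$ is the universal curve. Let $\F^n$ be its $n$-fold fiber power over $\B$. Recall that $\K$ is the stack of smooth genus $1$ curves with $n$ ordered points, not necessarily distinct. It is the $(n-1)$-fold fiber power of the universal curve over $\M_{1,1}$, so it is smooth and connected of dimension $n$. Forgetting the map to $\X$ defines
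$$p:\F^n\to\K.$$
This morphism is smooth by Theorem \ref{smoothness}. The stack $\F$ is the preimage of $\M_{1,1}$ under $\M_1\to\Mbar_{1,1}$. So $\F^n$ is proper over $\M_{1,1}$, and $p$ is proper.

Each of the $n$ factors of $Y$ singles out a point on the domain curve.

\begin{lemma}\label{sections}
For $1\leq j\leq n$ there is a section $o_j:\B\to\F$ whose preimage in $D$ is $\{x\,|\,L_j\simeq\sO(Nx)\}$. In $H^2(\F)$ we have
\begin{equation}\label{hyperplane_is_section}
ev^*H_j=\frac1N[o_j].
\end{equation}
\end{lemma}
\begin{proof}
Let $\D=\F\times_\X Y$ be the universal $G$-cover. The linear forms in $V^\vee$ give sections of $L_j$ on $\D$. Their Wronskian is a section of
$$L_j^{\otimes N}\otimes\omega_{\D/\B}^{\otimes N(N-1)/2}.$$
On a fiber $D$ we have $V^\vee=H^0(D,L_j)$. The Wronskian vanishes at $x$ exactly when some non-zero section vanishes to order $N$ at $x$, that is, when $L_j\simeq\sO(Nx)$. These points form one free $G$-orbit. There are $N^2$ of them and the line bundle has degree $N^2$, so the zeros are simple. The zero divisor is therefore a $G$-torsor over $\B$, and it is the preimage of a section $o_j$.

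The bundle $\omega_{\D/\B}$ is pulled back from $\M_{1,1}$ along $\D\to\F\to\M_{1,1}$, and $H^2(\M_{1,1})=0$. So (\ref{hyperplane_is_section}) holds on $\D$. Pull-back from $\F$ to $\D$ is injective.
\end{proof}

Put $o=(o_1,...,o_n):\B\to\F^n$ and $q=p\circ o:\B\to\K$. The map $q$ is proper, and its source and target are smooth of dimension $n$.

\begin{lemma}\label{degree}
The degree of $q$ is $N^{2n-1}(N^2-1)$.
\end{lemma}
\begin{proof}
By generic smoothness it suffices to count the fiber over a general $(C;o_1,...,o_n)$. A point of the fiber consists of a connected \'etale $G$-cover $D\to C$ and equivariant maps $\phi_j:D\to P$ with $\phi_j^*\sO(1)\simeq\sO(Nx_j)$, where $x_j$ is any point over $o_j$.

Connected covers correspond to surjections $\pi_1(C)\to G$. These form a torsor under $Aut(G)=GL_2(\bZ/N)$. For such a cover and a line bundle $L$ of degree $N$ on $D$, the space $H^0(D,L)$ is an $N$-dimensional projective representation of $G$. Its commutator pairing is the Weil pairing of $D$, up to a universal sign, and does not depend on $L$; see \cite{mu}, \S23. An $N$-dimensional projective representation of $G$ with a given non-degenerate commutator pairing is unique up to isomorphism, as one sees in $K$-coordinates. So an equivariant isomorphism $\bP(H^0(D,L)^\vee)\simeq P$ exists exactly when the pairings on the two sides agree.

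The group $Aut(G)$ acts on the pairings through the determinant. So the pairings agree for exactly $|SL_2(\bZ/N)|=N(N^2-1)$ covers. For each of these covers there are $N^2$ choices of each $\phi_j$, by (G3). The automorphism group $G$ of the cover acts freely on these choices. The count is $N(N^2-1)\cdot N^{2n}/N^2$.
\end{proof}

Let $\M_{1,n}^{rt}\subset\Mbar_{1,n}$ be the open substack of curves with smooth core. Contracting the tails defines a proper map $c:\M_{1,n}^{rt}\to\K$. For $\alpha\in H_c^*(\K)$, let
$$\alpha_Z\in H_c^*(Z^\circ)$$
be the class corresponding to $\pi^*q^*\alpha\in H_c^*(\F)$ under Proposition \ref{homeomorphism}.

\begin{proposition}\label{open_formula}
For $st:\M_n^\circ\to\M_{1,n}^{rt}$ and every $\alpha\in H_c^*(\K)$, we have
$$st_*\left(ev_1^*\alpha_Z\cup\prod_{j=1}^n ev_j^*H_j\right)=N^{n-1}(N^2-1)\,c^*\alpha\quad\text{in } H_c^*(\M_{1,n}^{rt}).$$
\end{proposition}
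\begin{proof}
Composing with the contraction of tails defines a morphism $\M_{1,n}^{rt}\times_\K\F^n\to\M_n^\circ$. By Lemma \ref{dichotomy} it is bijective on points and on automorphism groups. Both stacks are smooth of dimension $2n$, so it is an isomorphism. We obtain a cartesian square
$$\begin{CD}
\M_n^\circ@>\tilde c>>\F^n\\
@V{st}VV @VV{p}V\\
\M_{1,n}^{rt}@>c>>\K.
\end{CD}$$
Since $p$ is smooth and proper, $st_*\tilde c^*=c^*p_*$.

Let $\rho:\F^n\to\B$ be the projection. The map $ev_j$ is the composite of $\tilde c$, the $j$-th projection $\F^n\to\F$, and $ev$. Hence $ev_1^*\alpha_Z=\tilde c^*\rho^*q^*\alpha$. The $n$ divisors $\{x_j=o_j\}\subset\F^n$ meet transversally along $o(\B)$. So (\ref{hyperplane_is_section}) gives $\prod_j ev_j^*H_j=N^{-n}\tilde c^*o_*1$. The left-hand side of the proposition is therefore
$$N^{-n}c^*p_*(\rho^*q^*\alpha\cup o_*1)=N^{-n}c^*q_*q^*\alpha=N^{-n}\deg(q)\,c^*\alpha.$$
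Now apply Lemma \ref{degree}.
\end{proof}

\section{Cusp forms}\label{section:cusp}
For $\alpha\in H_c^*(\K)$, let $\bar\alpha\in H^*(\Mbar_{1,n})$ be the extension by zero of $c^*\alpha$. We show that these classes account for the odd cohomology, and then realize them as Gromov-Witten classes.

\subsection{Odd cohomology}
The following lemma is a form of the known description of $H^*(\Mbar_{1,n})$; compare \cite{pe} and Petersen's appendix to \cite{pz}.

\begin{lemma}\label{generation}
The odd cohomology of $\Mbar_{1,n}$ is spanned by the products $\bar\alpha\cup\delta$, where $\alpha\in H_c^*(\K)$ and $\delta$ is a monomial in the boundary divisors. Every class in $H^{n,0}(\Mbar_{1,n})$ equals $\bar\alpha$ for some $\alpha\in H_c^n(\K)$.
\end{lemma}
\begin{proof}
The complement of $\M_{1,n}^{rt}$ is the image of $\Mbar_{0,n+2}$. By Deligne's theory of weights (\cite{de}, Section 8.2), the sequence
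$$H_c^k(\M_{1,n}^{rt})\to H^k(\Mbar_{1,n})\to H^k(\Mbar_{0,n+2})$$
is exact. The last group vanishes for odd $k$. So for the first claim it suffices to show that $H_c^*(\M_{1,n}^{rt})$ is spanned by the classes $c^*\alpha\cup\delta$.

Let $a:\K\to\M_{1,1}$ and $b:\M_{1,n}^{rt}\to\M_{1,1}$ be the maps that remember the first point. Both are smooth and proper. The fiber of $b$ over $(C,x)$ is the fiber over $x$ of the first projection $C[n]\to C$, where $C[n]$ is the Fulton-MacPherson space. By translation this fiber is a direct factor of $C[n]$. By \cite{fm}, $H^*(C[n])$ is generated as an algebra over $H^*(C^n)$ by the boundary divisors. So the morphism
$$\bigoplus_\delta Ra_*\com[-2\deg\delta]\to Rb_*\com,$$
where $\delta$ runs over the monomials of degree less than $n$, is surjective on cohomology sheaves.

The sheaves $R^ka_*\com$ are direct sums of symmetric powers of the standard local system on $\M_{1,1}$, so they are semisimple. The surjections therefore split, and they remain surjective on $H_c^i(\M_{1,1},-)$. These groups vanish unless $i=1,2$, so both Leray spectral sequences degenerate. This proves the first claim.

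The classes $\bar\alpha$ of degree $n$ form a sub-Hodge structure $I\subset H^n(\Mbar_{1,n})$. The products of boundary divisors with $H^{n-2}(\Mbar_{1,n})$ span a sub-Hodge structure $I'$ with no part of type $(n,0)$. For odd $n$ the first claim gives $I+I'=H^n(\Mbar_{1,n})$, so $I$ contains $H^{n,0}$. For even $n$ there are no cusp forms of weight $n+1$, and $H^{n,0}=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $\X$}\label{section:proof_orbifold}
The pair $(Y/G,Z)$ of projective varieties can be triangulated. So $Z$ has an open neighborhood that deformation retracts onto it. Let $\U\subset\X$ be the preimage of this neighborhood. Then $H^*(\U)=H^*(Z)$, and part (1) is (\ref{image_in_Z}).

For $\alpha\in H_c^*(\K)$, let $\tilde\alpha$ be the image of $\alpha_Z$ under
$$H_c^*(Z^\circ)\to H^*(Z)=H^*(\U).$$
Since $ev_1^{-1}(Z^\circ)=\M_n^\circ$, the class $ev_1^*\tilde\alpha$ on $\M_n$ is the extension by zero of $ev_1^*\alpha_Z\in H_c^*(\M_n^\circ)$. Its cap product with the virtual class depends only on the restriction of the virtual class to $\M_n^\circ$, which is the fundamental class. Proposition \ref{open_formula} now gives
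\begin{equation}\label{closed_formula}
\Omega^\U_{1,n,\beta}(\tilde\alpha\cup H_1,H_2,...,H_n)=N^{n-1}(N^2-1)\,\bar\alpha.
\end{equation}
Part (2) follows from (\ref{closed_formula}) and the second claim of Lemma \ref{generation}. Part (3) follows from the first claim, because the even cohomology of $\Mbar_{1,n}$ is tautological \cite{pe}. \qed

\section{Manifold case}\label{section:manifold}
In this section we remove the stack structure. The moduli space may acquire new components, but the insertion $\tilde\alpha$ is supported away from them.

By (G1), $G$ acts freely on $Y$ outside a finite subset of $\Lambda^n$. Let $X^\circ$ be the quotient of the free locus. It is an open substack of $\X$ and contains $Z^\circ$. Choose a projective resolution
$$\nu:X\to Y/G$$
that is an isomorphism over $X^\circ$, and write $H_j$ also for $\nu^*H_j$. Since $H_2(X^\circ,\bQ)=H_2(Y,\bQ)$, the class $\beta$ defines a class in $H_2(X,\bQ)$, which we also call $\beta$. It is the class of $\Gamma/G$ for every diagonal curve $\Gamma$.

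Put $\hat Z=\nu^{-1}(Z)$. It is Zariski closed, contains the exceptional locus, and has $Z^\circ$ as an open subset. Let $U\subset X$ be an open neighborhood that deformation retracts onto $\hat Z$.

\begin{lemma}\label{manifold_moduli}
Every stable map to $X$ of class $\beta$ has its image in $\hat Z$. The open substack $ev_1^{-1}(Z^\circ)\subset\Mbar_{1,n}(X,\beta)$ is isomorphic to $\M_n^\circ$, compatibly with the evaluation maps, the stabilization maps and the obstruction theories.
\end{lemma}
\begin{proof}
Let $u:C\to X$ be a stable map of class $\beta$. Then $\nu(u(C))$ is a connected curve of $H$-degree at most $n/N$. The quotient map is \'etale of degree $N^2$ outside a finite set. So the preimage $\Gamma\subset Y$ of this curve has $H$-degree at most $nN$. By Proposition \ref{trapping}, $u(C)\subset\hat Z$.

If $u(C)$ meets $Z^\circ$, then $\Gamma$ is a diagonal curve, so $u$ factors through $X^\circ$. By Lemma \ref{dichotomy} every map in $\M_n^\circ$ also factors through $X^\circ$. Thus both stacks in the statement are the open substack $ev_1^{-1}(Z^\circ)$ of $\Mbar_{1,n}(X^\circ,\beta)$.
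\end{proof}

The first claim of Lemma \ref{manifold_moduli} is part (1) of Theorem \ref{main}. For $\alpha\in H_c^*(\K)$, let $\tilde\alpha$ now be the image of $\alpha_Z$ under
$$H_c^*(Z^\circ)\to H^*(\hat Z)=H^*(U).$$
By the second claim, $ev_1^*\tilde\alpha$ is the extension by zero of $ev_1^*\alpha_Z\in H_c^*(\M_n^\circ)$, and $[\Mbar_{1,n}(X,\beta)]^{vir}$ restricts to $[\M_n^\circ]$. Proposition \ref{open_formula} gives
$$\Omega^U_{1,n,\beta}(\tilde\alpha\cup H_1,H_2,...,H_n)=N^{n-1}(N^2-1)\,\bar\alpha.$$
Parts (2) and (3) follow as in Section \ref{section:proof_orbifold}. This completes the proof of Theorem \ref{main}. \qed

\section{Symplectic approach}\label{section:symplectic}
For an open symplectic manifold, the invariance of Gromov-Witten classes along a path of almost complex structures requires that no curves escape. We verify this for $U$, for all tame structures that are standard outside a fixed neighborhood of $\hat Z$.

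The class $H$ is nef on $X$. Let $A$ be an ample class, and choose $\epsilon>0$ with $\epsilon\int_\beta A<N^{-2}$. Let $\omega$ be a K\"ahler form in the class $H+\epsilon A$.

\begin{proposition}\label{barrier}
For every open set $U'\supset\hat Z$ there is a compact neighborhood $W\subset U'$ of $\hat Z$ with the following property. Let $J$ be an $\omega$-tame almost complex structure on $X$ that equals the given complex structure outside $W$. Then every $J$-holomorphic stable map of class $\beta$, of any genus, has its image in $U'$.
\end{proposition}
\begin{proof}
We use two theorems of Bishop \cite{bi}; see also \cite{ch}.
\begin{itemize}
\item[(B1)]
A sequence of closed analytic curves of bounded area in a Hermitian manifold has a subsequence that converges to a closed analytic curve or to the empty set. The limit satisfies the same area bound.
\item[(B2)]
A closed analytic curve of finite area in the complement of a closed analytic subset has analytic closure.
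\end{itemize}

Suppose that the proposition fails. Let $W_k$ be the closed $1/k$-neighborhood of $\hat Z$. For all large $k$ there is a tame $J_k$, standard outside $W_k$, and a $J_k$-holomorphic stable map $u_k:C_k\to X$ of class $\beta$ whose image contains a point $y_k\notin U'$. We may assume that $y_k$ converges to a point $y\notin\hat Z$.

The set $u_k(C_k)\setminus W_k$ is a closed analytic subset of $X\setminus W_k$, by Remmert's theorem. It has no isolated points, because $u_k(C_k)$ is connected and is not a point. Since $J_k$ is tame, $u_k^*\omega\geq0$ everywhere. So this set is a curve of area at most $\int_\beta\omega$.

By (B1) and a diagonal argument, a subsequence converges on $X\setminus\hat Z$ to a curve through $y$ of area at most $\int_\beta\omega$. By (B2) and Chow's theorem, its closure is an algebraic curve $R\subset X$. No component of $R$ lies in $\hat Z$. We have
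$$\int_RH\leq\int_R\omega\leq\int_\beta\omega<\frac nN+\frac1{N^2}.$$
The preimage of $\nu(R)$ in $Y$ is a $G$-invariant curve whose $H$-degree is the integer $N^2\int_RH<nN+1$. Proposition \ref{trapping} gives $R\subset\hat Z$. This contradicts $y\in R$.
\end{proof}

Take $U'$ relatively compact in $U$. For all $J$ as in Proposition \ref{barrier}, and for paths of such $J$, the spaces of stable maps of class $\beta$ to $U$ and to $X$ then coincide. In each genus they are compact by Gromov's theorem.

\begin{remark}
\hfill
\begin{enumerate}
\item
The orbifold $\X$ has no odd cohomology. So for $f\neq0$ the class $\gamma_f$ does not extend from $\U$ to $\X$.
\item
Rational curves of class $N\beta=(1,...,1)$ pass through a general point of $X$. So the curves of higher degree are not confined to $U$, and Theorem \ref{main} does not produce a cohomological field theory.
\end{enumerate}
\end{remark}

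\end{document}
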